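# A dichotomy for vertex-connectivity survivable network design

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Vertex-Connectivity Survivable Network Design. Given a graph with edge costs and demands between terminals, the task is to find a cheapest subgraph in which every two terminals are joined by as many internally disjoint paths as they demand. Parameterized by the number $\ell$ of edges in the solution, the problem was known to be fixed-parameter tractable for demands up to three and W[1]-hard for unbounded demands. We close this gap by proving W[1]-hardness for demand four, even with unit costs and a single root.

More generally, we determine exactly which classes of demands are tractable. Let $\xi$ be the sum of all demands that exceed three, with one largest demand left out. We solve the problem in time $2^{O(\ell\log\ell)}n^{2\xi+O(1)}$, and we prove it W[1]-hard on every recursively enumerable class on which $\xi$ is unbounded.

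## 1 Introduction

We study the vertex-connectivity version of survivable network design. For vertices $x,y$ of a graph $H$, let $\kappa_H(x,y)$ be the maximum number of internally vertex-disjoint $x$-$y$-paths. A *demand pattern* is a set $R$ of *terminals* with an integer $d(x,y)\ge0$ for every unordered pair of them, such that each terminal has some positive demand. A graph $H$ containing $R$ is a *solution* if $\kappa_H(x,y)\ge d(x,y)$ for all pairs.

> **Vertex-Connectivity Survivable Network Design (VC-SNDP)**
>
> *Input:* An undirected $n$-vertex graph $G$ with nonnegative edge costs, a demand pattern $(R,d)$ with $R\subseteq V(G)$, an integer $\ell$, and a budget $C$.
>
> *Task:* Decide whether $G$ contains a solution with at most $\ell$ edges and cost at most $C$.

The parameter is $\ell$. Two questions motivate our work.

The first concerns the maximum demand. Feldmann, Mukherjee, and van Leeuwen [10] proved that the edge- and element-connectivity versions are FPT for arbitrary demands. For VC-SNDP they gave a $2^{O(\ell\log\ell)}n^{O(1)}$-time algorithm when all demands are at most three, and showed that the structural property behind it fails for demand four. They also proved W[1]-hardness, but their reduction uses three terminals and demands that grow with the parameter. This leaves every constant bound $d\ge4$ unresolved, and we know of no later work that decides these cases.

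The second concerns the shape of the demands. The maximum demand alone cannot explain the complexity, since one pair with an arbitrary demand is a minimum-cost flow problem. For Directed Steiner Network, Feldmann and Marx [9] characterized the tractable classes of demand patterns. We ask for the same characterization for VC-SNDP.

One quantity answers both questions. Let $d_1\ge d_2\ge\dots\ge d_j$ be the demands that are at least four, listed once per pair. The *excess* of the pattern is
$$\xi=d_2+\dots+d_j .$$
Thus the demands up to three do not count, and neither does one further demand of any size.

**Theorem 1.** *VC-SNDP can be solved in time $2^{O(\ell\log\ell)}n^{2\xi+O(1)}$. Conversely, let $\mathcal D$ be a recursively enumerable class of demand patterns of unbounded excess. Then VC-SNDP restricted to patterns from $\mathcal D$ is W[1]-hard parameterized by $\ell$, even with unit costs.*

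In particular, unless FPT = W[1], the problem with maximum demand $d$ is FPT if and only if $d\le3$. The threshold is the same for connecting all terminals to one root and for connecting all pairs of terminals.

The algorithm rests on a structural theorem. A solution is *minimal* if none of its edges can be deleted. Feldmann et al. [10] showed that for demands up to three, deleting the terminals from a minimal solution leaves a forest. We extend this to all patterns.

**Theorem 2.** *If $H$ is a minimal solution for a pattern $(R,d)$ of excess $\xi$, then $H-R$ has treewidth at most $2\xi+1$.*

The bound is optimal up to a constant factor (Proposition 1).

**Related work.** Bansal, Cheriyan, Grout, and Ibrahimpur [4] gave a randomized $n^{O(|R|)}$-time algorithm for a smallest 2-connected subgraph containing the terminals. Babay, Dinitz, and Zhang [2] classified demand graphs for shallow-light Steiner networks. Korhonen and Thorup [13] proved that increasing the vertex connectivity of an entire graph is FPT in the target connectivity and the number of added edges. By Theorem 1, this does not extend to increasing the connectivity between chosen terminals, already for target four.

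We use three earlier ideas:

- Contracting edges while preserving connectivity goes back to Hind and Oellermann [12] and Chekuri and Korula [6]. The version for vertex-connectivity demands up to three (Lemma 3) is due to Feldmann et al. [10].
- Arranging minimum separators in a chain (Lemma 2) is a technique of Marx, O'Sullivan, and Razgon [15].
- Our reductions block unwanted routes by forcing short paths through selected vertices. This device is familiar from the inapproximability proofs of Kortsarz, Krauthgamer, and Lee [14] and of Chakraborty, Chuzhoy, and Khanna [5].

**Organization.** We first outline the proofs and fix notation in Section 2. Section 3 proves Theorem 2, and Section 4 turns it into an algorithm. Section 5 contains the lower bound. Section 6 gives consequences for standard special cases, and Section 7 lists open problems.

### 1.1 Outline of Theorems 1 and 2

Suppose first that the excess is zero, so only one pair $\{s,t\}$ may have a demand above three. Fix disjoint $s$-$t$-paths meeting this demand in a minimal solution $H$. A cycle in $H-R$ has an edge outside these paths, and that edge is needed for a demand of at most three. It therefore lies in a cut with at most two further vertices.

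One side of this cut is entered by at most one of the $s$-$t$-paths, and that path can be rerouted along the paths serving the small demand. Hence the part of the cycle on this side is needed for small demands as well. Such edges can be contracted without violating any small demand. But contracting them shrinks the cut, a contradiction.

For positive excess, the same argument shows that every cycle of $H-R$ meets a minimum separator of another pair with demand above three. A pair of demand $d$ then adds at most $2d$ to the treewidth. We guess the solution up to isomorphism and find its cheapest copy by color coding.

The excess of a class can be unbounded in two ways: many terminals have a demand of at least four, or two pairs have large demands. We give a reduction from binary constraint satisfaction for each case. In the first, a constraint is represented by two terminals of degree four, whose paths can share a certain edge only if the chosen values satisfy the constraint. Finally, we embed both constructions into arbitrary patterns by placing all remaining terminals in a clique.

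## 2 Preliminaries

**Graphs.** Input graphs are simple. When contracting edges we keep parallel edges. Vertices outside $R$ are *Steiner vertices*, and an edge between two of them is a *Steiner edge*. For nonadjacent $x,y$, Menger's theorem says that $\kappa_H(x,y)$ is the minimum size of an *$x$-$y$-separator*, that is, a vertex set that avoids $x$ and $y$ and meets every $x$-$y$-path. We write $\operatorname{tw}$ for treewidth, and refer to [7] for treewidth and parameterized complexity. Running times count an arithmetic operation on costs as one step.

**Demands.** A pair of terminals is *light* if its demand is at most three, and *heavy* otherwise. If there are heavy pairs, we fix one of largest demand and call it *leading*. The other heavy pairs are *secondary*, so their demands sum to $\xi$.

An edge $e$ is *critical* for $\{a,b\}$ if $\kappa_{H-e}(a,b)<d(a,b)$. Every edge of a minimal solution is critical for some pair.

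**Observation 1.** *Let $a,b$ be nonadjacent terminals with $\kappa_H(a,b)\ge d(a,b)$, and let $e$ be a Steiner edge critical for $\{a,b\}$. Then $V(H)$ has a partition $(A,M,B)$ with $a\in A$, $b\in B$, and $|M|=d(a,b)-1$, such that $e$ is the only edge between $A$ and $B$.*

*Proof.* Take a minimum $a$-$b$-separator $M$ of $H-e$, and let $A$ be the component of $a$ in $H-e-M$. Since $M$ is too small to separate $a$ from $b$ in $H$, the edge $e$ joins $A$ to the remaining part $B$. Adding either end of $e$ to $M$ gives a separator in $H$, so $|M|=d(a,b)-1$. ∎

**Observation 2.** *If $e$ is critical for a pair in $H$ and $f\ne e$ is a Steiner edge, then $e$ is critical for that pair in $H/f$.*

Indeed, internally disjoint paths between terminals in $(H-e)/f$ lift to such paths in $H-e$.

## 3 The structure of minimal solutions

This section proves Theorem 2.

### 3.1 The treewidth bound

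The main step is the following lemma, whose proof we postpone to Section 3.2.

**Lemma 1.** *Let $H$ be a minimal solution in which no two terminals are adjacent. Then every cycle of $H-R$ contains an edge that is critical for a secondary pair.*

For nonadjacent terminals $x,y$ of a solution $H$, let $U(x,y)$ be the union of all $x$-$y$-separators of size $d(x,y)$.

**Lemma 2.** *Let $K$ be a subgraph of $H$ and let $w\ge1$. If $\operatorname{tw}(K-U(x,y))\le w$, then $\operatorname{tw}(K)\le w+2d(x,y)$.*

*Proof.* We may assume $U(x,y)\neq\emptyset$. Consider pairs $(A,B)$ with $A\cup B=V(H)$, $x\in A\setminus B$, $y\in B\setminus A$, and no edge between $A\setminus B$ and $B\setminus A$. Each has $|A\cap B|\ge d(x,y)$. Call it *tight* if equality holds.

If $(A,B)$ and $(A',B')$ are tight, then so are $(A\cap A',B\cup B')$ and $(A\cup A',B\cap B')$, because the sizes of their separators sum to $2d(x,y)$. The tight pairs therefore form a lattice, ordered by growing $A$ and shrinking $B$. Take a maximal chain $(A_1,B_1)<\dots<(A_q,B_q)$ and put $S_i=A_i\cap B_i$.

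We claim that $U(x,y)=S_1\cup\dots\cup S_q$. Let $(A,B)$ be tight, and suppose that $u\in A\cap B$ lies in no $S_i$. The chain contains the least and the greatest element of the lattice, so $u\in B_1\cap A_q$. Hence $u\in B_i\cap A_{i+1}$ for some $1\le i<q$. The tight pair
$$\big((A\cup A_i)\cap A_{i+1},\ (B\cap B_i)\cup B_{i+1}\big)$$
lies between the $i$-th and the $(i+1)$-th member of the chain. Its separator contains $u$, so it differs from both. This contradicts maximality and proves the claim.

Put $B_0=A_{q+1}=V(H)$ and $S_0=S_{q+1}=\emptyset$. The sets $W_i=B_i\cap A_{i+1}$, for $0\le i\le q$, form a path decomposition of $H$ with $W_{i-1}\cap W_i=S_i$. The set $L_i=W_i\setminus(S_i\cup S_{i+1})$ meets no $S_j$. By the claim, the subgraph of $K$ induced by its vertices in $L_i$ has a tree decomposition of width at most $w$. Add $(S_i\cup S_{i+1})\cap V(K)$ to all its bags, and join the decompositions for consecutive values of $i$. The result is a tree decomposition of $K$ of width at most $w+2d(x,y)$. ∎

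*Proof of Theorem 2.* Subdivide every edge of $H$ once. The graph remains a minimal solution, and the treewidth of $H-R$ does not decrease. So we may assume that no two terminals are adjacent.

By Observation 1, both ends of a Steiner edge critical for $\{x,y\}$ lie in $U(x,y)$. By Lemma 1, deleting $U(x,y)$ for all secondary pairs therefore turns $H-R$ into a forest. Applying Lemma 2 once for each secondary pair gives $\operatorname{tw}(H-R)\le1+2\xi$. ∎

### 3.2 Proof of Lemma 1

We need the contraction lemma of Feldmann et al. [10]. For completeness, we prove it in the form that we use.

**Lemma 3.** *Let $H$ have no adjacent terminals and satisfy the demands of all light pairs. If a Steiner edge $e$ is critical for a light pair, then $H/e$ satisfies the demands of all light pairs.*

*Proof.* Let $e=uv$ be critical for the light pair $\{a,b\}$. Take $(A,M,B)$ from Observation 1, with $u\in A$ and $v\in B$.

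Suppose that $H/e$ violates the demand of a light pair $\{x,y\}$. A minimum $x$-$y$-separator of $H/e$ must contain the contracted vertex. Undoing the contraction gives a partition $(X,N,Y)$ of $V(H)$ with $x\in X$, $y\in Y$, no edge between $X$ and $Y$, and
$$u,v\in N,\qquad |N|=d(x,y)\le3 .$$

Take $d(x,y)$ internally disjoint $x$-$y$-paths in $H$. Each contains exactly one vertex of $N$. The paths through $u$ and $v$ yield one $u$-$v$-path with interior in $X$ and one with interior in $Y$. Neither uses $e$, so both meet $M$. Since $|M|\le2$, we get $M=\{m_X,m_Y\}$ with $m_X\in X$ and $m_Y\in Y$. In particular, $d(a,b)=3$.

The set $N$ has at most one vertex besides $u$ and $v$. By the symmetry between $A$ and $B$, we may assume $N\cap A=\{u\}$. As $a$ is a terminal, $a\ne u$, and so we may also assume $a\in X$. Every neighbor of $A\cap X$ outside this set is $m_X$ or $u$. These two vertices thus separate $a$ from $b$, contradicting $d(a,b)=3$. ∎

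*Proof of Lemma 1.* Suppose that a cycle $Z$ of $H-R$ has no edge critical for a secondary pair. If there is a leading pair $\{s,t\}$, fix a family $\mathcal P$ of $d(s,t)$ internally disjoint $s$-$t$-paths. Otherwise let $\mathcal P=\emptyset$ and ignore all statements about $s$ and $t$.

After deleting $s$ and $t$, the members of $\mathcal P$ are disjoint paths. Hence $Z$ has an edge $e=uv$ that $\mathcal P$ does not use. This edge is not critical for $\{s,t\}$, so it is critical for a light pair $\{a,b\}$. Take $(A,M,B)$ from Observation 1, with $u\in A$ and $v\in B$.

The family $\mathcal P$ avoids $e$ and has more than $|M|$ members. So $s$ and $t$ do not lie on opposite sides, and by symmetry we may assume $s,t\notin A$.

The path $Z-e$ runs from $u$ to $v$ and therefore meets $M$. Let $Q$ be its subpath from $u$ to the first vertex $m$ of $M$. All other vertices of $Q$ lie in $A$, and $m$ is a Steiner vertex.

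**Claim.** *Every edge of $Q$ is critical for a light pair.*

*Proof of claim.* Suppose that an edge $g$ of $Q$ is not. Then $g$ is critical for $\{s,t\}$, so some $P\in\mathcal P$ contains $g$ and hence meets $A$.

Consider a maximal subpath inside $A$ of any member of $\mathcal P$. Since $s,t\notin A$ and $\mathcal P$ avoids $e$, this subpath is preceded and followed by two distinct vertices of $M$. Thus $M=\{m,m'\}$, and every such subpath runs between $m$ and $m'$. The Steiner vertex $m$ lies on at most one member of $\mathcal P$. Hence $P$ is the only member that meets $A$, and it does so exactly in the interior of its segment between $m$ and $m'$.

As $g$ is not critical for $\{a,b\}$, the graph $H-g$ has $d(a,b)=3$ internally disjoint $a$-$b$-paths. They leave $A$ through $e$, $m$, and $m'$, respectively. The initial parts of the last two form an $m$-$m'$-path that avoids $g$ and has its interior in $A$. Substituting it for the segment of $P$ gives $d(s,t)$ internally disjoint $s$-$t$-paths in $H-g$. This contradicts the fact that $g$ is critical for $\{s,t\}$. ∎

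Now contract the edges of the path $Q+e$ one at a time. By Observation 2, each remaining edge of the path stays critical for a light pair. By Lemma 3, all light demands stay satisfied. In the end $v$ and all vertices of $Q$ have become a single vertex $w$. The set $(M\setminus\{m\})\cup\{w\}$ separates $a$ from $b$ and has size $d(a,b)-1$, a contradiction. ∎

## 4 VC-SNDP with bounded excess

We now prove the first part of Theorem 1.

A solution has no isolated terminals, so we reject if $|R|>2\ell$ or if some demand exceeds $\ell$. Costs are nonnegative, so it suffices to look for a minimal solution without isolated vertices.

Enumerate all graphs $F$ with at most $\ell$ edges on a vertex set $R\cup\{1,\dots,q\}$, where $q\le2\ell$. There are $2^{O(\ell\log\ell)}$ of them. Keep those that are solutions and satisfy $\operatorname{tw}(F-R)\le2\xi+1$. The first condition is checked by flow computations. The second is checked, and a tree decomposition is found, by trying all elimination orders.

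For each remaining $F$, we compute a cheapest embedding of $F$ as a subgraph of $G$ that fixes $R$ pointwise. The image of every such embedding is a solution. Conversely, by Theorem 2, every minimal solution with at most $\ell$ edges and no isolated vertices is such an image.

To find the embedding we use color coding [1]. By [16], one can construct in time $2^{O(q)}n^{O(1)}$ a family of maps $V(G)\setminus R\to\{1,\dots,q\}$ such that every $q$-element set is mapped injectively by one of them. For each map and each of the $q!$ permutations of the colors, we require vertex $i$ of $F$ to be placed on a vertex of color $i$. The placement is then automatically injective.

An edge of $F$ costs as much as its image, or $\infty$ if the image is not an edge of $G$. The edges incident with $R$ contribute terms that depend on at most one placed vertex. The other terms correspond to the edges of $F-R$. Dynamic programming over the tree decomposition, with tables of size at most $n^{2\xi+2}$, minimizes the sum. The total time is $2^{O(\ell\log\ell)}n^{2\xi+O(1)}$. ∎

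## 5 Hardness

We reduce from Binary CSP. An instance is a simple graph $J$ whose vertices are variables with finite domains and whose edges are constraints, each given by its allowed pairs of values. We write $h=|V(J)|$ and $m=|E(J)|$.

Binary CSP is W[1]-hard parameterized by $m$ even if $J$ is bipartite and all its degrees are two or three. To see this, start from Clique with parameter $k\ge4$, which is W[1]-hard [8]. For all distinct $i,j\le k$, create a variable $(i,j)$ ranging over the vertices. Require the values of $(i,j)$ and $(j,i)$ to be adjacent, and join the variables $(i,\cdot)$ by a cycle of equalities. Finally, subdivide each constraint by a new variable that must equal one of its ends.

We pass through an auxiliary problem.

> **Rooted Design**
>
> *Input:* A graph with nonnegative integer edge costs, a root $\rho$, a set $S$ of *sources*, each joined to $\rho$ by an edge of cost zero, and integers $q$ and $C$.
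>
> *Task:* Decide whether some subgraph $H$ of cost at most $C$ has $\kappa_H(s,\rho)\ge q$ for all $s\in S$.

Edges of cost zero are *free*, and the others are *paid*. The parameter is $C+q$ plus the number of free edges. It also bounds $|S|$.

### 5.1 Many sources of demand four

**Lemma 4.** *Rooted Design is W[1]-hard for $q=4$.*

*Proof.* Take a CSP instance in which all degrees are two or three. Create a root $\rho$, and a *center* $c_{i,v}$ for each variable $i$ and each of its values $v$. For each constraint $e=ij$, build the following gadget.

- There are sources $s_{e,i},s_{e,j}$ and further vertices $y_{e,i},y_{e,j},g_e$. Free edges join $s_{e,i}$ to $\rho$, $s_{e,j}$, $y_{e,i}$, and $g_e$. The same holds with $i$ and $j$ exchanged.
- For each value $v$ of $i$ there is a *port* $p_{e,i,v}$. It is joined to $y_{e,i}$ and to $c_{i,v}$ by edges of cost two, and we call the latter edge a *leg*. The ports for $j$ are defined in the same way.
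- For each allowed pair $(v,w)$ there is a *tuple vertex* $x_{e,v,w}$. It is joined to $g_e$, $p_{e,i,v}$, and $p_{e,j,w}$ by edges of cost one.

There are $7m$ free edges. Set $C=11m$.

Suppose that the CSP has a satisfying assignment. Take all free edges. In each gadget, also take the four edges of cost two at the ports of the assigned values, and the three edges at the corresponding tuple vertex. This costs $11m$.

Consider the source $s_{e,i}$ with $e=ij$. Choose a constraint $f\ne e$ at $i$ and a constraint $f'\ne e$ at $j$. Omitting the assigned values from the notation, we have four internally disjoint paths:
$$\begin{aligned}
&s_{e,i},\ \rho;\\
&s_{e,i},\ s_{e,j},\ \rho;\\
&s_{e,i},\ y_{e,i},\ p_{e,i},\ c_i,\ p_{f,i},\ y_{f,i},\ s_{f,i},\ \rho;\\
&s_{e,i},\ g_e,\ x_e,\ p_{e,j},\ c_j,\ p_{f',j},\ y_{f',j},\ s_{f',j},\ \rho .
\end{aligned}$$

For the converse, let $H$ be a subgraph that meets all requirements. The cost of a gadget in $H$ includes its legs.

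**Claim.** *If the gadget of $e=ij$ has cost at most $11$, then its cost is exactly $11$, and it has exactly two legs. They are at ports $p_{e,i,v}$ and $p_{e,j,w}$ for an allowed pair $(v,w)$, and each of them lies on a path from a source to $\rho$.*

*Proof of claim.* The source $s_{e,i}$ has degree four, so each of its neighbors is the second vertex of one of its four paths. The paths starting with $y_{e,i}$ and $g_e$ avoid $s_{e,j}$, and so they leave the gadget by legs. Let $Y_i$ and $G_i$ be their parts from $y_{e,i}$ and $g_e$, respectively, to the port at which they first take a leg. These two paths are disjoint. Define $Y_j$ and $G_j$ likewise for $s_{e,j}$.

Thus $H$ contains at least two legs of the gadget, a paid edge at $y_{e,i}$, and a paid edge at $y_{e,j}$. The first two edges of $G_i$ have cost one. The bound $11$ therefore permits exactly four edges of cost two and at most three edges of cost one.

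If $Y_i$ contained a tuple vertex, it would use two further edges of cost one, which is impossible. So $Y_i$ is a single edge to a port $p_{e,i,v}$. Likewise, $Y_j$ is a single edge to a port $p_{e,j,w}$. These ports carry the only two legs. Hence $G_i$ ends at $p_{e,j,w}$, and $G_j$ ends at $p_{e,i,v}$.

The path $G_i$ avoids $y_{e,i}$. It also avoids $y_{e,j}$, whose only neighbors in $H$ are $s_{e,j}$ and one port. So $G_i$ consists of edges of cost one. Its length is even and at most three, hence it is two. The same holds for $G_j$. Together the two paths have at most three edges, so they pass through the same tuple vertex. This vertex must be $x_{e,v,w}$, and the claim follows. ∎

By the claim, every gadget costs at least $11$. So if $H$ has cost at most $11m$, the claim applies to all gadgets. The centers of a variable $i$ are then incident with exactly $\deg_J(i)\le3$ legs in total. A path that enters a center must leave it by another leg, so each center has either no legs or at least two. Therefore all legs of $i$ meet a single center. These centers define an assignment, and by the claim it satisfies every constraint. ∎

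The same construction shows that Theorem 2 is tight.

**Proposition 1.** *For arbitrarily large $\xi$, some pattern of excess $\xi$ and maximum demand four has a minimal solution $H$ with $\operatorname{tw}(H-R)=\Omega(\xi)$.*

*Proof.* Let $J$ be a cubic expander, so that $\operatorname{tw}(J)=\Omega(m)$ [11]. Give each variable one value and allow all pairs. Let $H$ be the whole graph constructed in Lemma 4, with $R=S\cup\{\rho\}$ and demand four between each source and $\rho$. Every paid edge is needed by the claim. Every free edge is needed because it meets a source of degree four. The excess is $4(2m-1)$, and $H-R$ contains a subdivision of $J$. ∎

### 5.2 Two sources of large demand

Hardness for two sources and a root is due to Feldmann et al. [10]. We need it with bounded integer costs and with free edges from the sources to the root, so we give a reduction with these properties.

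**Lemma 5.** *Rooted Design is W[1]-hard for $|S|=2$.*

*Proof.* Take a CSP instance with bipartite $J$. Call its two sides *left* and *right*, and number the constraints $1,\dots,m$.

Create sources $\alpha,\beta$ and a root $\rho$, pairwise joined by free edges. Add *gates* $a_i,z_i$ for each variable $i$ and gates $b_e,w_e$ for each constraint $e$, with the free edges
$$\alpha a_i,\quad \beta z_i,\quad z_i\rho,\qquad \beta b_e,\quad \alpha w_e,\quad w_e\rho .$$
Set $q=h+m+2$, which is the degree of each source. The paid edges are as follows.

- For each value $v$ of a variable $i$ there is a *row*, which is a path with vertices $(i,v,0),\dots,(i,v,2m+1)$. We call the last coordinate the *position*. The first vertex of the row is joined to $a_i$, and the last to $z_i$.
- For each constraint $e$ with left variable $i$ and right variable $j$, we join $b_e$ to all vertices $(i,v,2e-1)$, and $w_e$ to all vertices $(j,v',2e-1)$.
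- For each allowed pair $(v,v')$ of this constraint, there is a *link* of *index* $e$ between $(i,v,2e)$ and $(j,v',2e)$.

Put $N=m^2+m$. A link of index $e$ costs $N-e$, and every other paid edge costs $N$. Let
$$\nu=(2h+2m)+h(2m+1)+m,\qquad C=\nu N-\sum_{e=1}^m e .$$

Given a satisfying assignment, take all free edges, the rows of the assigned values, the edges from these rows to the gates, and the $m$ links between these rows. This costs $C$. The source $\alpha$ reaches $\rho$ directly, through $\beta$, through each $w_e$, and along each row. The source $\beta$ reaches $\rho$ directly, through $\alpha$, through each $z_i$, and along the paths
$$\beta,\ b_e,\ (i,v,2e-1),\ (i,v,2e),\ (j,v',2e),\ (j,v',2e-1),\ w_e,\ \rho .$$

Conversely, let $H$ be a feasible subgraph of cost at most $C$, and fix $q$ paths for each source. Every neighbor of a source is the second vertex of one of its paths.

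Call the $h$ paths that start with $\alpha,a_i$ *tracks*. They avoid $\beta$ and all $w_e$, so they reach $\rho$ through the $h$ gates $z_i$. Call the $m$ paths that start with $\beta,b_e$ *probes*. They avoid $\alpha$ and all $z_i$, so they reach $\rho$ through the $m$ gates $w_e$.

Every gate thus has a paid edge in $H$. Every track uses a row edge between any two consecutive positions, and every probe uses a link. This accounts for $\nu$ distinct paid edges, of total cost at least $\nu N-m^2$. One more paid edge would raise the cost to at least $\nu N>C$. We conclude:

1. Every gate has exactly one paid edge. So tracks and probes visit gates only at their start and end.
2. Every track passes between two consecutive positions exactly once, and every row edge of $H$ lies on a track.
3. Every probe uses exactly one link, and every link of $H$ lies on a probe.

A probe therefore follows one left row, takes a link, and follows one right row. It enters and leaves the rows at odd positions, while links are at even positions. So all its row vertices are incident with row edges, and by (2) they lie on tracks.

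Each track has exactly one vertex at each odd position. We claim that at each odd position, every variable has exactly one track on its rows. Suppose that variable $i$ has none at position $2e-1$, where $e\le m$. Then $i$ is not in constraint $e$, since the row vertices adjacent to $b_e$ and $w_e$ in $H$ lie on tracks. So no link at position $2e$ meets a row of $i$, and $i$ has no track at position $2e+1$ either. By induction it has none at position $2m+1$. This is impossible, because some track reaches $z_i$. Since there are $h$ tracks and $h$ variables, the claim follows.

Suppose that the probe starting with $b_f$ uses a link of index $e>f$. It then passes position $2e-1$ on a row of the left variable of $e$. By the claim, it does so at the row vertex adjacent to $b_e$, which belongs to another probe. This is impossible, so the probe starting with $b_f$ uses a link of index at most $f$. The budget forces equality for every $f$. Hence $H$ has exactly one link of each index.

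If a track used the link of index $e$, the variable that it leaves would have no track at position $2e+1$. So every track follows a single row, and these rows define an assignment. For each constraint, $H$ contains a link with both ends on these rows. The assignment is therefore satisfying. ∎

### 5.3 Arbitrary classes of patterns

For a terminal $s$, let $r(s)=\max_t d(s,t)$. We say that a pattern *hosts* $(p,q)$ if it has a set $S$ of $p$ terminals such that each $s\in S$ has a *partner* $t\in R\setminus S$ with $d(s,t)=r(s)\ge q$.

**Lemma 6.** *Let $\mathcal D$ have unbounded excess. Then at least one of the following holds:*

- *for every $p$, some member of $\mathcal D$ hosts $(p,4)$;*
- *for every $q\ge4$, some member of $\mathcal D$ hosts $(2,q)$.*

*Proof.* Suppose that a pattern has at least $3p$ terminals $s$ with $r(s)\ge4$. Draw an arc from each such $s$ to a terminal attaining $r(s)$. All outdegrees are at most one, so the underlying graph is 3-colorable. Some color class contains $p$ of these terminals, and so the pattern hosts $(p,4)$.

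Suppose next that $d_2\ge q$. Let $P_1$ and $P_2$ be distinct pairs with demands $d_1$ and $d_2$. Write $P_2=\{y,y'\}$ with $y\notin P_1$, and write $P_1=\{x,x'\}$ with $x\ne y'$. Then $r(x)=d_1$ and $r(y)=d_2$. The set $\{x,y\}$ with partners $x'$ and $y'$ shows that the pattern hosts $(2,q)$.

Thus a pattern that hosts neither $(p,4)$ nor $(2,q)$ has excess at most $\binom{3p}{2}q$. The lemma follows. ∎

**Lemma 7.** *Given an instance of Rooted Design and a pattern $(R,d)$ hosting $(|S|,q)$, one can construct an equivalent instance of VC-SNDP with this pattern and unit costs. For a computable function $f$ of the pattern and the original parameter, the new instance has $\ell\le f$ and is built in time $f\cdot n^{O(1)}$.*

*Proof.* Identify the sources with the hosting set $S\subseteq R$, and delete all edges of cost above $C$. We proceed in three steps.

*Padding.* Join each source $s$ to $\rho$ by $r(s)-q$ new free paths of length two, and raise its requirement to $r(s)$. A solution of the old instance clearly extends to the new one.

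Conversely, at least $q$ of the $r(s)$ paths from $s$ avoid the new paths at $s$. If one of them ends with a new path at another source $s'$, replace that part by the free edge $s'\rho$. So the two instances are equivalent. Let $F$ be the number of free edges after padding. A subgraph of cost at most $C$ has at most $C+F$ edges.

*Replacing the root.* Subdivide every edge, putting its cost on one half and making the other half free. For an edge at $\rho$, let the half at $\rho$ be free. Let $N$ be the new neighborhood of $\rho$, and let $\Delta$ be the largest demand.

Delete $\rho$. Add a clique $K$ consisting of $R\setminus S$ and $\Delta+1$ new vertices, and join $K$ completely to $N$. All these edges are free. Impose the demands $d$.

Suppose that the resulting graph has a solution of cost at most $C$. For $s\in S$, take $r(s)$ internally disjoint paths to its partner in $K$, and cut each at its first vertex in $N$. They give $r(s)$ internally disjoint $s$-$\rho$-paths in the padded instance. Over all sources, the edges used have total cost at most $C$.

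Conversely, take a solution of the padded instance of cost at most $C$. Keep the corresponding subdivided edges, all edges of $K$, and all edges between $K$ and the vertices of $N$ that the solution uses. Two terminals in $K$ are joined by at least $|K|-1\ge\Delta$ internally disjoint paths.

Any other two terminals $x,y$ are nonadjacent. Let $X$ be a set of fewer than $d(x,y)$ vertices that avoids both. If $x\in S$, then $x$ has $r(x)\ge d(x,y)$ paths to $N$ that share only $x$. One of them avoids $X$, so $x$ still reaches the nonempty clique $K\setminus X$. If $x\notin S$, then $x$ belongs to this clique. The same holds for $y$, so $X$ does not separate $x$ from $y$. By Menger's theorem we have a solution. It has fewer than
$$L=(C+F)(|K|+2)+|K|^2+1$$
free edges.

*Unit costs.* Replace each paid edge of cost $c$ by a path of length $cL$, and give all edges unit cost. Set both $\ell$ and the budget to $CL+L-1$. The solution just described now has at most $\ell$ edges. Conversely, a path between terminals traverses each replacement path either completely or not at all. In a solution with at most $\ell$ edges, the complete replacement paths represent edges of total cost at most $\lfloor\ell/L\rfloor=C$. ∎

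*Proof of the second part of Theorem 1.* Use the reduction of Lemma 4 if the first alternative of Lemma 6 holds for $\mathcal D$, and that of Lemma 5 otherwise. In both cases $|S|$ and $q$ are bounded in terms of the parameter. Enumerate $\mathcal D$ until a pattern hosting $(|S|,q)$ appears. The time this takes is bounded by a computable function of the parameter. Then apply Lemma 7. ∎

## 6 Applications

We spell out Theorem 1 for two families of patterns from the literature.

### 6.1 Uniform demands

In *Rooted $d$-Connectivity*, one terminal has demand $d$ to each of the others, and all remaining demands are zero. In *Subset $d$-Connectivity*, every pair of terminals has demand $d$. In both cases the excess is zero for $d\le3$ and unbounded for $d\ge4$.

**Corollary 1.** *For every fixed $d\ge4$, Rooted $d$-Connectivity and Subset $d$-Connectivity are W[1]-hard parameterized by $\ell$, even with unit costs.*

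So the bound three in the algorithm of [10] cannot be raised unless FPT = W[1].

### 6.2 Few highly connected terminals

Balakrishnan, Magnanti, and Mirchandani [3] studied approximation for networks in which two distinguished terminals need high connectivity and all other demands are at most one. More generally, suppose that all demands above three lie within a set $X$ of terminals.

If $|X|=2$, the excess is zero, whatever the demand within $X$ may be. If the demands within $X$ are at most $\Delta$, the excess is at most $\binom{|X|}{2}\Delta$.

**Corollary 2.** *If only one pair has a demand above three, then VC-SNDP can be solved in time $2^{O(\ell\log\ell)}n^{O(1)}$. The same holds if $|X|$ and the demands within $X$ are bounded by constants.*

The second statement needs both bounds. Theorem 1 gives hardness for $|X|=3$ with unbounded demands, and for demand four with unbounded $|X|$.

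## 7 Conclusion

We have shown that the excess of the demands determines the complexity of VC-SNDP parameterized by solution size. Bounded excess gives bounded treewidth outside the terminals, and hence an FPT algorithm. Every recursively enumerable class of unbounded excess is W[1]-hard. In particular, hardness begins at demand four.

Three questions remain.

1. Can the factor $2^{O(\ell\log\ell)}$ in Theorem 1 be lowered to $2^{O(\ell)}$?
2. Is VC-SNDP with demands at most three FPT when parameterized by the number of terminals alone?
3. Which approximation ratio can be achieved in FPT time for Rooted 4-Connectivity?

## References

[1] N. Alon, R. Yuster, and U. Zwick. Color-coding. *J. ACM* 42 (1995).

[2] A. Babay, M. Dinitz, and Z. Zhang. Characterizing demand graphs for (fixed-parameter) shallow-light Steiner network. arXiv:1802.10566.

[3] A. Balakrishnan, T. L. Magnanti, and P. Mirchandani. Designing hierarchical survivable networks. *Oper. Res.* 46 (1998).

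[4] I. Bansal, J. Cheriyan, L. Grout, and S. Ibrahimpur. Algorithms for 2-connected network design and flexible Steiner trees with a constant number of terminals. arXiv:2206.11807.

[5] T. Chakraborty, J. Chuzhoy, and S. Khanna. Network design for vertex connectivity. STOC 2008.

[6] C. Chekuri and N. Korula. A graph reduction step preserving element-connectivity and packing Steiner trees and forests. *SIAM J. Discrete Math.* 28 (2014).

[7] M. Cygan, F. V. Fomin, Ł. Kowalik, D. Lokshtanov, D. Marx, M. Pilipczuk, M. Pilipczuk, and S. Saurabh. *Parameterized Algorithms*. Springer, 2015.

[8] R. G. Downey and M. R. Fellows. Fixed-parameter tractability and completeness II: On completeness for W[1]. *Theor. Comput. Sci.* 141 (1995).

[9] A. E. Feldmann and D. Marx. The complexity landscape of fixed-parameter directed Steiner network problems. ICALP 2016.

[10] A. E. Feldmann, A. Mukherjee, and E. J. van Leeuwen. The parameterized complexity of the survivable network design problem. SOSA 2022; arXiv:2111.02295.

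[11] M. Grohe and D. Marx. On tree width, bramble size, and expansion. *J. Combin. Theory Ser. B* 99 (2009).

[12] H. R. Hind and O. Oellermann. Menger-type results for three or more vertices. *Congr. Numer.* 113 (1996).

[13] T. Korhonen and M. Thorup. Connectivity augmentation is fixed-parameter tractable. arXiv:2605.11757.

[14] G. Kortsarz, R. Krauthgamer, and J. R. Lee. Hardness of approximation for vertex-connectivity network design problems. *SIAM J. Comput.* 33 (2004).

[15] D. Marx, B. O'Sullivan, and I. Razgon. Finding small separators in linear time via treewidth reduction. *ACM Trans. Algorithms* 9 (2013).

[16] M. Naor, L. J. Schulman, and A. Srinivasan. Splitters and near-optimal derandomization. FOCS 1995.
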